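\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Profinite groups with right Engel automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an automorphism $\f$ of a profinite group $G$ right Engel if for each $x\in G$ some commutator $[\f,x,\dots,x]$ is trivial. This is the case whenever the $\langle\f\rangle$-orbits generate nilpotent subgroups. We prove that $[G,A]$ is locally nilpotent for every finite group $A$ of right Engel automorphisms. If $A$ is coprime, then $[G,A]$ consists of right Engel elements, and $G$ is locally nilpotent as soon as $C_G(A)$ is, whether or not $A$ is soluble. The main step shows that a right Engel automorphism of a finitely generated profinite group acts trivially modulo a finite term of the upper central series.
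\end{abstract}

\maketitle

\section{Introduction}

An element $g$ of a group $G$ is \emph{right Engel} if for each $x\in G$ the commutator $[g,{}_nx]=[g,x,\dots,x]$ is trivial for some $n$. By Baer's theorem \cite[12.3.7]{rob}, the right Engel elements of a finite group form its hypercentre. Wilson and Zelmanov \cite{wi-ze} proved that a profinite group in which all elements are right Engel is locally nilpotent. Later work drew the same conclusion from conditions on \emph{coprime} automorphisms, that is, automorphisms of finite order coprime to the orders of the finite quotients of the group; see, for example, \cite{aks,ma-sh}.

Recently Khukhro and Shumyatsky \cite{ks} considered a finite group $A$ of coprime automorphisms of a profinite group $G$ such that all the subgroups $\langle x^{\langle\f\rangle}\rangle$, for $x\in G$ and $\f\in A$, are nilpotent. They showed that $[G,A]$ is pronilpotent. They also showed that $G$ is locally nilpotent provided that $C_G(A)$ is locally nilpotent and $A$ is soluble.

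We strengthen both statements. Say that an automorphism $\f$ of $G$ is \emph{right Engel} if for each $x\in G$ there is $n=n(x)$ such that $[\f,{}_nx]=1$ in the semidirect product $G\rtimes\langle\f\rangle$. Here $x$ ranges over $G$ only, so every automorphism of a nilpotent group is right Engel. Since $[\f,x]\in\langle x,x^\f\rangle$, the hypothesis of \cite{ks} makes every element of $A$ right Engel.

\begin{theorem}\label{t-main}
Let $A$ be a finite group of right Engel automorphisms of a profinite group $G$.
\begin{itemize}
\item[\rm (a)] The subgroup $[G,A]$ is locally nilpotent.
\item[\rm (b)] If $A$ is coprime and $C_G(A)$ is locally nilpotent, then $G$ is locally nilpotent.
\item[\rm (c)] If $A$ is coprime, then there is $m$ such that $[g,{}_mx]=1$ for all $g\in[G,A]$ and $x\in G$.
\end{itemize}
\end{theorem}

Here $[G,A]$ is the closed commutator subgroup. Part (a) replaces pronilpotency, which is no restriction on a pro-$p$ group, by local nilpotency, and it does not need coprimeness. Part (b) removes the solubility of $A$. The conclusion of (c) obviously implies that $A$ consists of right Engel automorphisms, so (c) characterizes the coprime actions in question.

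The theorem rests on the following result, in which the automorphism may have any order, finite or infinite.

\begin{theorem}\label{t-fg}
An automorphism $\f$ of a finitely generated profinite group $G$ is right Engel if and only if $[G,\f]\leq Z_m(G)$ for some positive integer $m$.
\end{theorem}

One consequence is that our hypothesis, although formally weaker, is equivalent to the condition on orbits.

\begin{corollary}\label{c-orb}
A finite group $A$ of automorphisms of a profinite group $G$ consists of right Engel automorphisms if and only if $\langle x^A\rangle$ is nilpotent for every $x\in G$.
\end{corollary}

For inner automorphisms we obtain a profinite version of Baer's theorem.

\begin{corollary}\label{c-baer}
The right Engel elements of a profinite group $G$ form a locally nilpotent abstract normal subgroup, which equals $\bigcup_mZ_m(G)$ if $G$ is finitely generated. The closed normal closure of any right Engel element of $G$ is locally nilpotent.
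\end{corollary}

The closest earlier result known to us is due to Shumyatsky, Tortora and Tota \cite{stt}: in a residually finite group satisfying an identity, the right Engel elements lie in the Hirsch--Plotkin radical.

Coprimeness cannot be omitted in Theorem~\ref{t-main}(b). The automorphism $(s,t)\mapsto(s,t\cdot\operatorname{sgn}s)$ of $S_3\times\{\pm1\}$ is central, hence right Engel, and its fixed points form an abelian group. Nor need $[G,A]$ be nilpotent in (a). For an odd prime $p$, let $G$ be the Cartesian product of the groups $\F_p[T]\rtimes T$ over elementary abelian groups $T$ of orders $p,p^2,\dots$. Let $\f$ invert $T$ and send $\sum\lambda_tt$ to $-\sum\lambda_tt^{-1}$. Then $G=[G,\f]$ is locally finite but not nilpotent.

We do not know whether all elements of the closed subgroup $[G,A]$ are right Engel when $A$ is not coprime. By Theorem~\ref{t-fg} this is true if $G$ is finitely generated, and it is always true for finite products of commutators $[x,\f]^{\pm 1}$.

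The proof begins with finite groups, where the classification of finite simple groups is used once. Then, as in \cite{ks,wi-ze}, we combine the Baire category theorem with Zelmanov's theorems on Lie algebras, and we treat large primes uniformly. In \cite{ks} the polynomial identity required for this comes from $C_G(\f)$, about which we assume nothing. Instead we derive identities for the action of the Lie algebra of $G$ on the ideal corresponding to $[G,\f]$. A density argument then takes us from finitely generated subgroups to the closed subgroup $[G,A]$.

This last step also uses a theorem from a recent preprint of Peng and Yang \cite{pe-ya}. It is needed only for Theorem~\ref{t-main}(c), for the non-coprime case of Theorem~\ref{t-main}(a), and for the last sentence of Corollary~\ref{c-baer}. All the other statements above are independent of \cite{pe-ya}.

\section{Preliminaries}

\subsection*{\bf Lie rings and algebras}
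Commutators are left-normed and operators act on the right, so that $v\ad z=[v,z]$. We need two theorems of Zelmanov, from \cite{ze17} and \cite{ze88} respectively.

\begin{theorem}\label{t-z}
{\rm (a)} A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set in which every commutator, including each generator, is ad-nilpotent.

{\rm (b)} For each $t$ there are $p(t)$ and $c(t)$ such that every $t$-Engel Lie algebra over a field of characteristic greater than $p(t)$ is nilpotent of class at most $c(t)$.
\end{theorem}

The next lemma will allow us to eliminate the automorphism from Lie identities.

\begin{lemma}\label{l-op}
Let $X$ and $\s$ be elements of an associative ring with $1$, with $\s$ invertible. Put $Y=Y_0=\s^{-1}X\s$ and $Y_{i+1}=Y_iX-XY_i$. Suppose that
\begin{equation}\label{e-op}
Y_n=0\qquad\text{and}\qquad \s X^n=\sum_{i=0}^{n-1}Y_iX^{n-1-i}.
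\end{equation}
Then $(\s-1)X^k=0$ for some $k=k(n)$ depending only on $n$.
\end{lemma}

\begin{proof}
We work in the ring generated by $X,\s,\s^{-1}$ with defining relations \eqref{e-op}, so that any exponent we obtain depends only on $n$. Write $U\equiv V$ if $(U-V)X^t=0$ for some $t$. The elements congruent to $0$ form a left ideal. It is stable under right multiplication by $X$, and also by $Y$, because $Y_n=0$ gives
\begin{equation}\label{e-ore}
YX^{t+n}=\sum_{i=0}^{n-1}\binom{t+n}{i}X^{t+n-i}Y_i .
\end{equation}

Multiply the second relation in \eqref{e-op} by $X$ on the left and substitute $XY_i=Y_iX-Y_{i+1}$. The sum telescopes to give $X\s X^n=YX^n$, so $X\s\equiv Y$. Put $\pi=\s-1$. Since $X\s=\s Y$, we have $\pi Y\equiv0$. Hence for every $i\geq0$,
$$
\pi X^iY\equiv\pi X^{i+1}\s=\s(\pi Y)Y^i\equiv0 .
$$
The right-hand side of the second relation in \eqref{e-op} is an integer combination of products $X^iYX^{n-1-i}$. Therefore $\pi\s\equiv0$, and so $\pi=\s^{-1}\pi\s\equiv0$.
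\end{proof}

\subsection*{\bf Profinite groups and their automorphisms}
Automorphisms are continuous. Subgroups are closed unless they are called abstract, and generation is topological. We write $\gamma_i(G)$ and $Z_i(G)$ for the terms of the lower and upper central series. The Baire category theorem is used in this form: if countably many closed sets cover a nonempty compact Hausdorff space, then one of them has nonempty interior.

Put $x^{-\f}=(x^{-1})^\f$. Since $[\f,x]=x^{-\f}x$, we have
$$
[\f,{}_{n+1}x]=[x^{-\f},{}_nx]^x\qquad(n\geq1).
$$
Thus $\f$ is right Engel exactly when each $x$ satisfies $[x^{-\f},{}_nx]=1$ for some $n$. The property passes to invariant subgroups and quotients, and to the conjugates $g^{-1}\f g$ for $g\in G$.

\begin{lemma}\label{l-std}
Let $\f$ be an automorphism of a profinite group $G$.
\begin{itemize}
\item[\rm (a)] If $\f$ centralizes a normal subgroup, then so does $[G,\f]$.
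\item[\rm (b)] If $[G,\f]\leq Z_m(G)$, then $\f$ centralizes $\gamma_{m+1}(G)$.
\item[\rm (c)] If $G=\langle g_1,\dots,g_d\rangle$, then $[G,\f]=[G,\f^{-1}]$ is the normal closure of the elements $[g_i,\f]$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the centralizer of the subgroup in $G\rtimes\langle\f\rangle$ is normal and contains $\f$. Part (b) holds because a commutator of length $m+1$ depends only on the cosets of its entries modulo $Z_m(G)$. In (c), the homomorphisms $g\mapsto g$ and $g\mapsto g^\f$ agree modulo this normal closure, since they agree on the generators.
\end{proof}

For a finite group $A$ of coprime automorphisms we use the standard equalities $G=C_G(A)[G,A]$ and $[[G,A],A]=[G,A]$.

By the solution of the restricted Burnside problem \cite{ze-rbp}, a pronilpotent group of finite exponent is $n$-Engel for some $n$. We also use the following theorems of Burns and Medvedev \cite{bu-me} and of Peng and Yang \cite[Theorem~1.1]{pe-ya}.

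\begin{theorem}\label{t-bm}
For each $n$ there are $c$ and $e$ such that $\gamma_{c+1}(Q)$ has exponent dividing $e$ for every $n$-Engel profinite group $Q$.
\end{theorem}

\begin{theorem}\label{t-py}
A periodic profinite group has finite exponent.
\end{theorem}

\section{Finite groups and pronilpotency}

We first prove Theorem~\ref{t-fg} for finite groups. The treatment of a non-abelian minimal normal subgroup follows \cite{ks-sink}, where the case of a simple group is proved in a stronger quantitative form.

\begin{theorem}\label{t-fin}
If $\f$ is a right Engel automorphism of a finite group $G$, then $[G,\f]$ lies in the hypercentre of $G$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least order. Then $Z(G)=1$ and $N=[G,\f]\ne1$. Choose a minimal $\f$-invariant normal subgroup $V$ of $G$ inside $N$. By minimality $N/V$ lies in the hypercentre of $G/V$. Fix $n$ such that $[x^{-\f},{}_nx]=1$ for all $x\in G$.

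\emph{Step 1: $V$ is abelian.} Otherwise $V$ is a direct product of non-abelian simple groups. Suppose that $\f$ takes a factor $S_1$ to a different factor $S_2$. For $x=s_1s_2$ with $s_i\in S_i$, projection to $S_2$ gives $[s_1^{-\f},{}_ns_2]=1$. So $S_2$ is an Engel group, which is impossible. Hence $\f$ normalizes every factor $S$.

By the classification, $S$ has a nontrivial cyclic Sylow $r$-subgroup for some prime $r$; see \cite[Theorem~4.9]{klst} or \cite[\S\,3]{ks-sink}. Let $x\in S$ have order $r$, and put $U=N_S(\langle x\rangle)$. Then $\langle x\rangle$ is the only subgroup of order $r$ in $U$. If $v\in S$ and $[v,x]\in U$, then $x^v\in U$, and so $v\in U$. Applying this repeatedly to $[x^{-\f},{}_nx]=1$, we get $x^\f\in U$. Thus $\f$ normalizes every subgroup of order $r$ in $S$, and hence so does $[S,\f]$. Since $S$ is simple, $[S,\f]=1$. So $\f$ centralizes $V$, and then $N$ centralizes its subgroup $V$ by Lemma~\ref{l-std}(a), a contradiction.

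Thus $V$ is an elementary abelian $p$-group for some prime $p$.

\emph{Step 2: $N$ centralizes $V$.} Suppose not. Then $G/C_G(V)$ has nontrivial hypercentre, so its centre $Z$ is nontrivial. The minimality of $V$ implies that $Z$ is a $p'$-group and $C_V(Z)=1$. We use additive operator notation in $V$. If $x,y\in G$ and $[y,x]$ centralizes $V$, then
$$
[yw,xv]=[y,x]\cdot\big(w(x-1)-v(y-1)\big)\qquad(v,w\in V).
$$
Take $x$ with image in $Z$, and put $y=x^{-\f}$. Then $(xv)^{-\f}=yw$ with $w=-v\f y$. Apply the formula $n$ times, noting that $[y,{}_ix]$ centralizes $V$ for $i\geq1$. The hypothesis for $x$ and for all $xv$ yields
\begin{equation}\label{e-fin}
\f y(x-1)^n=(1-y)(x-1)^{n-1}\qquad\text{on }V.
\end{equation}
The right-hand side commutes with every $t\in Z$, and $t\f=\f t^\f$. Therefore $V(t^\f-t)$ lies in the kernel of $(x-1)^n$. This kernel is $C_V(x)$, because $Z$ is a $p'$-group. Since the image of $x$ in $Z$ is arbitrary and $C_V(Z)=1$, we get $t^\f=t$ for all $t\in Z$.

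Now $y=x^{-1}$ on $V$, and \eqref{e-fin} becomes $(\f-1)x^{-1}(x-1)^n=0$. In the same way this gives $V(\f-1)=0$. So $N$ centralizes $V$ after all.

\emph{Step 3.} By Step 2 the group $N$ is nilpotent. Its Hall $p'$-subgroup is normal in $G$ and meets $V$ trivially, so it lies in the hypercentre of $G$, which is trivial. Hence $N$ is a $p$-group.

Let $x$ be a $p'$-element of $G$, and suppose that $[\f,x]\neq1$. Let $z=[v,x]$ be the last nontrivial term of the sequence $[\f,{}_ix]$, $i\geq1$, where $v$ is $\f$ or the preceding term. Then $z\in N$ is a nontrivial $p$-element commuting with $x$. But $zx^{-1}=(x^{-1})^v$ is a $p'$-element, a contradiction. Thus $\f$, and hence $N$, centralizes the subgroup generated by all $p'$-elements. So $G$ acts on $N$ as a $p$-group, and $Z(G)\ne1$. This contradiction completes the proof.
\end{proof}

The group in Theorem~\ref{t-fg} need not be pronilpotent, and $[G,\f]$ need not have a complement. Both properties can be arranged by changing the group.

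\begin{lemma}\label{l-red}
Let $\f$ be a right Engel automorphism of a finitely generated profinite group $G$, and let $N=[G,\f]$. There is a finitely generated pronilpotent group $P=N\rtimes B$ with a right Engel automorphism $\psi$ such that $[P,\psi]=N$ and $P$ induces on $N$ the same group of automorphisms as $G$.
\end{lemma}

\begin{proof}
The open characteristic subgroups of $G$ form a base at $1$. By Theorem~\ref{t-fin} and Lemma~\ref{l-std}, both $\f$ and $N$ centralize $R=\bigcap_i\gamma_i(G)$. Consider the group
$$
\tilde G=\{(g,h)\in G\times G\mid gN=hN\}
$$
with the automorphism $\psi\colon(g,h)\mapsto(g^\f,h)$. This automorphism is right Engel, and $[\tilde G,\psi]=N\times1$. The group $\tilde G$ is the semidirect product of $N\times1$ and the diagonal copy of $G$. It is finitely generated by Lemma~\ref{l-std}(c).

The diagonal copy of $R$ is normal in $\tilde G$ and is centralized by $\psi$. Let $P\cong N\rtimes G/R$ be the quotient by it. The group $G/R$ is pronilpotent, and by Theorem~\ref{t-fin} it acts nilpotently on the image of $N$ in each finite quotient of $G$. Hence $P$ is pronilpotent.
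\end{proof}

\section{Ad-nilpotency in the associated Lie algebra}\label{s-lie}

Throughout this section $G=\langle g_1,\dots,g_d\rangle$ is a pro-$p$ group and $\f$ is a right Engel automorphism of $G$. We assume that $N=[G,\f]$ has a complement $B$.

Put $u_i=[g_i,\f^{-1}]$. The normal closure of these elements is $N$. Identifying $u_i$ with the inner automorphism that it induces, we have $g_i^{-1}\f g_i=u_i\f$. So all members of
$$
\Psi=\{\f,\,u_1\f,\dots,u_d\f\}
$$
are right Engel automorphisms.

We use the Lie ring of the lower central series reduced modulo $p$:
$$
L=\bigoplus_{i\geq1}L_i,\qquad L_i=\gamma_i(G)/\gamma_i(G)^p\gamma_{i+1}(G).
$$
This Lie algebra over $\F_p$ is generated by $L_1$, and each $L_i$ is finite. Let $\s$ be the automorphism of $L$ induced by $\f$.

Put $N_1=N$ and $N_{i+1}=[N_i,G]$. Then $\gamma_i(G)=N_i\rtimes\gamma_i(B)$, so $M_i=N_i/N_i^pN_{i+1}$ embeds in $L_i$. The space $M_1$ is spanned by the images $\bar u_i\in L_1$, and $M_{i+1}=[M_i,L_1]$. Thus $M=\bigoplus M_i$ is the ideal of $L$ generated by the $\bar u_i$.

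Suppose that
\begin{equation}\label{e-coset}
[x^{-\psi},{}_nx]=1\qquad\text{for all }x\in x_0\gamma_j(G)\text{ and }\psi\in\Psi
\end{equation}
in one of the following two cases.
\begin{itemize}
\item[(A)] $x_0\in\gamma_s(G)$ and $j>s\geq1$. Here $\bar x_0$ denotes the image of $x_0$ in $L_s$.
\item[(B)] $x_0=1$ and $j=1$. Here $\bar x_0=0$.
\end{itemize}
Put $I=\bigoplus_{i\geq j}L_i$.

\begin{proposition}\label{p-adn}
There is a positive integer $m$ such that
$$
[w,{}_m\bar x_0]=0\qquad\text{and}\qquad\sum_{\pi\in S_m}[w,v_{\pi(1)},\dots,v_{\pi(m)}]=0
$$
for all $w\in M$ and $v_1,\dots,v_m\in I$. In case {\rm (B)} the number $m$ depends only on $n$.
\end{proposition}

We handle all partial linearizations together by adjoining scalars of square zero, a device familiar from \cite{ze17}. Let $E=\F_p[\e_1,\e_2,\dots]/(\e_1^2,\e_2^2,\dots)$, and let $E^+$ be the ideal generated by the $\e_i$. Put
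$$
\tilde L=L\otimes E,\qquad J=I\otimes E,\qquad \Xi=\bar x_0+I\otimes E^+ .
$$
The proof of the first lemma is a version of Higman's linearization of group identities.

\begin{lemma}\label{l-lin}
If $\xi\in\Xi$ and $u\in\{u_1,\dots,u_d\}$, then
$$
[\xi^\s,{}_n\xi]=0\qquad\text{and}\qquad[[\xi,\bar u]^\s,{}_n\xi]=0.
$$
\end{lemma}

\begin{proof}
The element $\xi-\bar x_0$ is a sum of homogeneous elements of $I$ multiplied by monomials of square zero. Hence it is enough to prove the following. Let $0\leq r\leq n+1$. For $1\leq i\leq r$ let $x_i\in\gamma_{s_i}(G)$, where $s_i\geq j$, have image $\bar x_i\in L_{s_i}$. Put $z=\bar x_0+\dots+\bar x_r$. Then, in the formal expansion of each of $[z^\s,{}_nz]$ and $[[z,\bar u]^\s,{}_nz]$, the terms containing each of $\bar x_1,\dots,\bar x_r$ exactly once add up to $0$. In case (B) we may assume that $r=n+1$, and the index $0$ is omitted below.

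Let $F$ be the abstract free group on letters $t_i,t_i',t_i''$ for $0\leq i\leq r$. Evaluate its elements in $G$ by
$$
t_i\mapsto x_i,\qquad t_i'\mapsto x_i^\f,\qquad t_i''\mapsto[x_i,u]^\f .
$$
Give these letters the weights $s_i$, $s_i$, $s_i+1$, where $s_0=s$. A commutator in the letters of total weight $k$ has its value in $\gamma_k(G)$. Consider the word
$$
w=\big[(t_0't_0''\cdots t_r't_r'')^{-1},\,{}_n\,t_0\cdots t_r\big].
$$
For $1\leq i\leq r$ let $\rho_i$ be the endomorphism of $F$ deleting the three letters with index $i$. Let $\rho$ delete all doubly primed letters. By \eqref{e-coset} for $\f$ and $u\f$, the word $w$ has value $1$, and so does every word obtained from it by applying some of these endomorphisms.

Define $\partial_i(v)=v\rho_i(v)^{-1}$ for $v\in F$, and put
$$
w_1=\partial_1\cdots\partial_r\big(\rho(w)\big),\qquad w_2=\partial_1\cdots\partial_r\big(w\rho(w)^{-1}\big).
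$$
Both words lie in $\gamma_{n+1}(F)$, have value $1$, and are killed by every $\rho_i$. Moreover, $w_1$ has no doubly primed letters and $\rho(w_2)=1$.

Let $\omega=s_1+\dots+s_r+(n+1-r)s$, where the last summand is absent in case (B). Write $w_1$ and $w_2$ modulo $\gamma_{\omega+2}(F)$ as ordered products of powers of basic commutators. Such an expression is unique \cite[Theorem~11.2.4]{mhall}. Hence every basic commutator that occurs has length at least $n+1$ and involves each of the indices $1,\dots,r$. Those occurring in $w_2$ also involve a doubly primed letter.

It follows that their weights are at least $\omega$ for $w_1$ and at least $\omega+1$ for $w_2$. Equality holds precisely for the commutators of length $n+1$ that contain each of the indices $1,\dots,r$ once and, for $w_2$, exactly one doubly primed letter. In case (A) this uses the inequalities $s_i>s$.

The commutators of length $n+1$ are read off in $\gamma_{n+1}(F)/\gamma_{n+2}(F)$, which is a homogeneous component of the free Lie ring. There $\partial_i$ acts as $1-\rho_i$. So the images of $w_1$ and $w_2$ consist of those terms of
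$$
-\Big[\sum t_i',\,{}_n\sum t_i\Big]\qquad\text{and}\qquad-\Big[\sum t_i'',\,{}_n\sum t_i\Big]
$$
that involve all of $1,\dots,r$. Thus, up to sign, the two sums in question are the images of the values of $w_1$ and $w_2$ in $L_\omega$ and $L_{\omega+1}$. These values are trivial.
\end{proof}

For $k\geq1$ define the $E$-submodule
$$
T_k=\{w\in\tilde L\mid[w,{}_k\xi]=0\text{ for all }\xi\in\Xi\}.
$$

\begin{lemma}\label{l-gen}
The elements $\bar u_1,\dots,\bar u_d$ lie in $T_l$ for some $l$ depending only on $n$ and $j$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Xi$, and put $X=\ad\xi$ and $Y=\ad\xi^\s=\s^{-1}X\s$. In the notation of Lemma~\ref{l-op} we have $Y_i=\ad[\xi^\s,{}_i\xi]$. So $Y_n=0$ by Lemma~\ref{l-lin}.

Let $v\in J$, and choose $\e\in\{\e_1,\e_2,\dots\}$ that occurs in neither $\xi$ nor $v$. Then $\xi+\e v\in\Xi$. The coefficient of $\e$ in the first identity of Lemma~\ref{l-lin} for this element gives
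$$
v\s X^n-\sum_{i=0}^{n-1}vY_iX^{n-1-i}=0.
$$
Thus the restrictions of $X$ and $\s$ to the ideal $J$ satisfy \eqref{e-op}. Hence $J(\s-1)X^k=0$ for $k=k(n)$.

Let $\bar u$ be one of the $\bar u_i$. The second identity of Lemma~\ref{l-lin} says that $\bar uX\s=\bar u\s Y$ is annihilated by $X^n$. By \eqref{e-ore}, the element $\bar uX^j\s=\bar u\s Y^j$ is then annihilated by $X^{jn}$. On the other hand $\bar uX^j\in J$, so $\bar uX^j(\s-1)$ is annihilated by $X^k$. Subtracting, we see that $l=j+jn+k$ has the required property.
\end{proof}

\begin{lemma}\label{l-ideal}
{\rm (a)} Each $T_k$ is invariant under every $E$-linear derivation $D$ of $\tilde L$ such that $\Xi D\subseteq J$.

{\rm (b)} We have $[T_k,L]\subseteq T_{2k+j}$.
\end{lemma}

\begin{proof}
(a) For every $i$, the map $1+\e_iD$ is an automorphism of $\tilde L$ preserving $\Xi$, and hence preserving $T_k$. So if $w\in T_k$ and $\xi\in\Xi$, then $[wD,{}_k\xi]$ is annihilated by every $\e_i$. It is therefore zero.

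(b) Let $w\in T_k$, $z\in L$, and $X=\ad\xi$ with $\xi\in\Xi$. Part (a) applies to $\ad v$ for $v\in J$. It also applies to $X$, since $[\Xi,\xi]\subseteq J$. By the Leibniz rule,
$$
[w,z]X^{k+j}=\sum_{i=0}^{k+j}\binom{k+j}{i}\big[wX^{k+j-i},\,zX^i\big].
$$
The terms with $i\leq j$ vanish, and the others lie in $[T_k,J]\subseteq T_k$. Hence $[w,z]X^{2k+j}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-adn}]
Let $z_1,\dots,z_h$ be a basis of $L_1\oplus\dots\oplus L_{j-1}$. By the Poincar\'e--Birkhoff--Witt theorem, $M$ is spanned by the elements
\begin{equation}\label{e-pbw}
\bar u_i(\ad z_1)^{a_1}\cdots(\ad z_h)^{a_h}\ad v_1\cdots\ad v_b,\qquad v_1,\dots,v_b\in I.
\end{equation}
Choose a power $q\geq j$ of $p$. For $z\in L$, the operator $(\ad z)^q$ is a derivation mapping $\tilde L$ into $J$. By Lemma~\ref{l-ideal}(a) it preserves every $T_k$, and so does $\ad v$ for $v\in I$. Apart from such factors, \eqref{e-pbw} contains at most $h(q-1)$ operators $\ad z$. Lemmas~\ref{l-gen} and~\ref{l-ideal}(b) now show that all the elements \eqref{e-pbw} lie in a single $T_m$. In case (B) we have $j=1$ and $h=0$, so $m=l$ depends only on $n$.

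Thus $[M,{}_m\xi]=0$ for every $\xi\in\Xi$. Taking $\xi=\bar x_0$ gives the first assertion. For the second, take $\xi=\bar x_0+\e_1v_1+\dots+\e_mv_m$ and extract the coefficient of $\e_1\cdots\e_m$.
\end{proof}

\section{Pro-$p$ groups and a uniform bound}

\begin{proposition}\label{p-pro-p}
Let $\f$ be a right Engel automorphism of a finitely generated pro-$p$ group $G$ such that $N=[G,\f]$ has a complement.
\begin{itemize}
\item[\rm (a)] We have $N\leq Z_c(G)$ for some $c$.
\item[\rm (b)] If $[x^{-\f},{}_nx]=1$ for all $x\in G$, and $p$ is large enough in terms of $n$, then $c$ can be chosen depending only on $n$.
\end{itemize}
\end{proposition}

\begin{proof}
We keep the notation of \S\,\ref{s-lie}. For $w\in M$ and $z\in L$, let $\theta(w,z)$ be the linear operator on $\F_p\oplus M$ given by
$$
(\lambda,v)\mapsto(0,\lambda w+[v,z]).
$$
These operators form a Lie algebra $\mathcal L$, in which
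$$
[\theta(w,z),\theta(w',z')]=\theta\big([w,z']-[w',z],\,[z,z']\big).
$$
It is generated by the finitely many elements $\theta(\bar u_i,0)$ and $\theta(0,z)$ with $z\in L_1$.

If $\mathcal L$ is nilpotent of class $c$, then $M_{c+1}=0$. In that case the abelian pro-$p$ group $N_{c+1}/N_{c+2}$ coincides with its Frattini subgroup and is trivial. So $N_{c+1}=[N_{c+1},G]$, whence $N_{c+1}=1$ and $N\leq Z_c(G)$. It remains to prove that $\mathcal L$ is nilpotent, with a suitable bound in (b).

(a) Let $z\in L_s$ have preimage $x\in\gamma_s(G)$. The coset $x\gamma_{s+1}(G)$ is covered by the closed sets
$$
\{y\mid[y^{-\psi},{}_ny]=1\text{ for all }\psi\in\Psi\},\qquad n=1,2,\dots
$$
By the Baire category theorem one of them contains $x_0(K\cap\gamma_{s+1}(G))$, where $x_0\in x\gamma_{s+1}(G)$ and $K$ is an open normal subgroup. Since $K$ contains $\gamma_j(G)$ for some $j>s$, we are in case (A) with $\bar x_0=z$. By Proposition~\ref{p-adn}, the operator $\ad z$ is nilpotent on $M$.

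Every commutator in the generators of $\mathcal L$ has the form $\theta(w,0)$, or $\theta(0,z)$ with $z$ homogeneous. So it is a nilpotent operator, and hence an ad-nilpotent element of $\mathcal L$.

To obtain a polynomial identity, fix any one instance of case (A), with its $j$, $I$ and $m$. Then $\gamma_j(\mathcal L)\subseteq\theta(M,I)$. Take $a_1,\dots,a_{2m+1}\in\theta(M,I)$ and put $a=\sum\e_ia_i$. The second identity of Proposition~\ref{p-adn} shows that $a^m$ vanishes on $M\otimes E$. Hence $a^{m+1}=0$ and $(\ad a)^{2m+1}=0$. Therefore
\begin{equation}\label{e-pi}
\sum_{\pi\in S_{2m+1}}[b,a_{\pi(1)},\dots,a_{\pi(2m+1)}]=0\qquad\text{for all }b\in\mathcal L.
\end{equation}
Substituting for the $a_i$ commutators of length $j$ in disjoint sets of variables gives a nontrivial polynomial identity of $\mathcal L$. So $\mathcal L$ is nilpotent by Theorem~\ref{t-z}(a).

(b) The conjugates of $\f$ satisfy the same identity as $\f$, so we are in case (B). Now \eqref{e-pi} holds for all $a_i\in\mathcal L$, with $m$ depending only on $n$. For $p>2m+1$ this means that $\mathcal L$ is $(2m+1)$-Engel, and Theorem~\ref{t-z}(b) applies.
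\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fg}]
If $[G,\f]\leq Z_m(G)$, then $[\f,{}_{m+1}x]=1$ for all $x$. Conversely, let $\f$ be right Engel. By Lemma~\ref{l-red} we may assume that $G$ is pronilpotent and that $[G,\f]$ has a complement. Each Sylow subgroup $G_p$ then satisfies the hypothesis of Proposition~\ref{p-pro-p}.

By the Baire category theorem there is $n$ such that $[x^{-\f},{}_nx]=1$ on a coset of an open normal subgroup $K$. If $p$ does not divide $|G:K|$, this coset projects onto $G_p$, so the identity holds throughout $G_p$. By Proposition~\ref{p-pro-p}(b), a single $c$ satisfies $[G_p,\f]\leq Z_c(G_p)$ for all but finitely many $p$. Part (a) of that proposition covers the remaining primes.
\end{proof}

Let $A$ be a finite group of right Engel automorphisms of a profinite group $G$. Every finite subset of $G$ lies in a finitely generated $A$-invariant subgroup $H$. For any such $H$, Theorem~\ref{t-fg} gives
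\begin{equation}\label{e-loc}
[H,A]=\prod_{\f\in A}[H,\f]\leq Z_m(H)\qquad\text{for some }m=m(H).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c-orb}]
If $A$ consists of right Engel automorphisms, then $H=\langle x^A\rangle=\langle x\rangle[H,A]$ is nilpotent by \eqref{e-loc}. The converse is clear.
\end{proof}

\section{Locally nilpotent profinite groups}

The second sentence of the next proposition is the only point where Theorem~\ref{t-py} enters.

\begin{proposition}\label{p-ln}
If $Q$ is a locally nilpotent profinite group, then $Q/Z_c(Q)$ is periodic for some $c$. Consequently $Q/Z_c(Q)$ has finite exponent, and $Q$ is $t$-Engel for some $t$.
\end{proposition}

\begin{proof}
The group $Q$ is pronilpotent, so the second sentence follows from the first by Theorem~\ref{t-py} and the solution of the restricted Burnside problem.

By the Baire category theorem, an identity $[x,{}_ny]=1$ holds on a nonempty open subset of $Q\times Q$. Let $(x_0,y_0)$ be a point of this subset, and let $c\geq1$ be given by Theorem~\ref{t-bm} for this $n$. All but finitely many Sylow subgroups of $Q$ are $n$-Engel, and so all but finitely many are nilpotent of class at most $c$. We may therefore assume that $Q$ is a pro-$p$ group.

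\emph{Step 1: $\gamma_{c+1}(H)$ is finite for every finitely generated $H\leq Q$.} We may assume that $x_0,y_0\in H$. The torsion subgroup $T$ of the nilpotent group $H$ is finite. In Mal'cev coordinates over $\mathbb Z_p$, the map $(x,y)\mapsto[x,{}_ny]$ on $H/T$ is polynomial. It is trivial on a nonempty open set, and hence everywhere. Since $H/T$ is torsion-free, Theorem~\ref{t-bm} gives $\gamma_{c+1}(H)\leq T$.

\emph{Step 2: each $x\in Q$ has a $p$-power in $Z_s(Q)$ for some $s=s(x)$.} Given $y_1,\dots,y_c$, choose an open normal subgroup meeting $\gamma_{c+1}(\langle x,y_1,\dots,y_c\rangle)$ trivially. It contains some $x^{p^k}$, and then $[x^{p^k},y_1,\dots,y_c]=1$. By the Baire category theorem, one value of $k$ works whenever the $y_i$ range over suitable cosets of an open normal subgroup $K$.

Put $W_0=1$, and let $W_{i+1}/W_i$ be the centralizer of $K$ in $Q/W_i$. An element that commutes with a whole coset of $K$ commutes with $K$. Applying this $c$ times, we get $x^{p^k}\in W_c$. So a $p$-power of $x$ lies in $K\cap W_c=Z_c(K)$.

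Let $V=Z_{i+1}(K)/Z_i(K)$. The group $Q$ acts on $V$ through the finite group $Q/K$. By local nilpotency, $V$ is the union of the ascending chain of closed subgroups $\{v\in V\mid[v,{}_lQ]=1\}$. By the Baire category theorem one of these is open, and so a later one equals $V$. Hence $Z_c(K)\leq Z_s(Q)$ for some $s$.

\emph{Step 3: if $z\in Z_s(Q)$ and $s>c$, then a $p$-power of $z$ lies in $Z_{s-1}(Q)$.} The commutator $[z,y_1,\dots,y_{s-1}]$ is central, and it is multiplicative in $z\in Z_s(Q)$ and in each $y_i$. It has finite order by Step 1. By the Baire category theorem, its order divides some $p^k$ when the $y_i$ range over suitable cosets of an open normal subgroup $K_1$. By multiplicativity the same holds for all $y_i\in K_1$. So for arbitrary $y_i$ the order divides $e=p^k|Q:K_1|^{s-1}$, and $z^e\in Z_{s-1}(Q)$.

Steps 2 and 3 show that every element of $Q$ has a $p$-power in $Z_c(Q)$.
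\end{proof}

\section{Local nilpotency of the commutator subgroup}

A finitely generated subgroup of $[G,\f]$ need not lie in $[H,\f]$ for any finitely generated $H$, so Theorem~\ref{t-fg} does not apply to it directly. The following proposition deals with this difficulty.

\begin{proposition}\label{p-core}
Let $\f$ be a right Engel automorphism of a profinite group $G$ that either has finite order or is inner. Put $C=C_G(\f)$ and $N=[G,\f]$, and let $C_0$ be the largest normal subgroup of $G$ contained in $C$. If $K$ is a normal subgroup of $G$ contained in $CN$, then $K/(K\cap C_0)$ is locally nilpotent.
\end{proposition}

\begin{proof}
Let $W=\bigcap_{h\in N}C^h$, which is the core of $C$ in $CN$. We claim that every finitely generated $H\leq G$ satisfies $\gamma_f(H)\leq W$ for some $f$. Consider the ascending chains of closed sets
$$
F_f=\{h\in N\mid\gamma_f(H)\leq C^h\},\qquad D_f=C_N(\gamma_f(H)).
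$$
Clearly $F_fD_f=F_f$.

For any $g\in G$ there is a finitely generated $\f$-invariant subgroup $H_1$ containing $H$ and $g$. By Theorem~\ref{t-fg} and Lemma~\ref{l-std}, for some $f$ the subgroup $\gamma_f(H_1)$ is centralized by $\f$ and by $[g,\f]$. It is also normalized by $g$. Thus $\gamma_f(H)\leq C^g$ and $[g,\f]\in D_f$. It follows that the sets $F_f$ cover $N$, and that the abstract subgroup $D=\bigcup_fD_f$ is dense in $N$.

By the Baire category theorem, some $F_f$ contains a nonempty open subset $U$ of $N$. By density $N=UD$. By compactness $N=Ud_1\cup\dots\cup Ud_r$ for some $d_i\in D$. Increase $f$ so that all the $d_i$ lie in $D_f$. Then $F_f=N$, which proves the claim.

So $K/(K\cap W)$ is locally nilpotent. If $G=CN$, then $W=C_0$, and the proof is complete without Proposition~\ref{p-ln}. In general, that proposition shows that $K/(K\cap W)$ is $t$-Engel for some $t$. The isomorphic groups $K/(K\cap W^g)$, for $g\in G$, are then $t$-Engel as well. Since $\bigcap_gW^g=C_0$, the group $K/(K\cap C_0)$ is $t$-Engel. It is therefore locally nilpotent by \cite{wi-ze}.
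\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-baer}]
A right Engel element $g$ induces a right Engel inner automorphism. By Theorem~\ref{t-fg}, for every finitely generated subgroup $H$ containing $g$ we have $[H,g]\leq Z_m(H)$ for some $m$, and so $g\in Z_{m+1}(H)$. Taking $H$ to be generated by finitely many right Engel elements and one arbitrary element, or taking $H=G$, we obtain the first sentence of the corollary.

For the second, apply Proposition~\ref{p-core} to $K=\langle g^G\rangle=\langle g\rangle[G,g]$. The subgroup $K\cap C_0$ commutes with all conjugates of $g$, so it is central in $K$. Hence $K$ is locally nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
(a) Let $\f\in A$. Apply Proposition~\ref{p-core} with $K=[G,\f]$. The subgroup $K\cap C_0$ is central in $K$ by Lemma~\ref{l-std}(a), so $[G,\f]$ is locally nilpotent. The subgroup $[G,A]$ is the product of the finitely many closed normal subgroups $[G,\f]$. It is locally nilpotent by the Hirsch--Plotkin theorem \cite[12.1.2]{rob}. If $A$ is coprime, then $G=C_G(\f)[G,\f]$, so Theorem~\ref{t-py} has not been used.

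(b) Let $H$ be a finitely generated $A$-invariant subgroup. Since $H=C_H(A)[H,A]$, it follows from \eqref{e-loc} that $H/Z_m(H)$ is a finitely generated image of the locally nilpotent group $C_H(A)$. Hence $H$ is nilpotent.

(c) Put $N=[G,A]$ and $Q=G/C_G(N)$. Proposition~\ref{p-core} with $K=G$ shows that $G/C_G([G,\f])$ is locally nilpotent for each $\f\in A$. So $Q$ is locally nilpotent, and so is $N$ by (a). By Proposition~\ref{p-ln} and Theorem~\ref{t-bm}, we can choose $c\geq1$ such that both $Q/Z_c(Q)$ and $R=\gamma_{c+1}(N)$ have finite exponent. We consider the action of $G$ on $R$ and on $N/R$ separately.

Let $e$ be the exponent of $Q/Z_c(Q)$. For $x\in G$ we have
$$
[x^e,{}_cN]\leq N\cap C_G(N)=Z(N),
$$
so $[N,x^e]\leq Z_c(N)$. By Lemma~\ref{l-std}(b), the element $x^e$ centralizes $R$. Thus $R\rtimes G/C_G(R)$ has finite exponent. This group is pronilpotent by Theorem~\ref{t-fin}, and hence it is $t_1$-Engel for some $t_1$.

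Now let $V=N/\gamma_2(N)$. By coprimeness $V=[V,A]$, so every element of the abelian group $V$ is a product of at most $|A|$ commutators $[v,\f]$. Therefore any finite subset of $V\rtimes Q$ lies in the product of the image of $[H,A]$ in $V$ and the image of $H$ in $Q$, for some finitely generated $A$-invariant $H\leq G$. This product is nilpotent by \eqref{e-loc} and the local nilpotency of $Q$. So $V\rtimes Q$ is locally nilpotent, and by Proposition~\ref{p-ln} it is $t_2$-Engel for some $t_2$.

Consequently $N\langle x\rangle/\gamma_2(N)$ is nilpotent of class at most $t_2$ for every $x\in G$. By Hall's theorem \cite{hal}, the group $N\langle x\rangle/R$ is nilpotent of class at most some $t_3$ depending only on $c$ and $t_2$. For $g\in N$ and $x\in G$ we obtain $[g,{}_{t_3}x]\in R$, and therefore $[g,{}_{t_3+t_1}x]=1$.
\end{proof}

\end{document}
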